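\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\breve F}
\newcommand{\WW}{\mathbb W}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\oo}{\mathfrak o}

\begin{document}

\title{Representability of $p$-adic Deligne--Lusztig spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $p$-adic analogues of Deligne--Lusztig varieties proposed by Lusztig in 1979 are ind-schemes, for every reductive group over a local field and every choice of Borel subgroup. This answers a question of Boyarchenko. Using a Frobenius twisted cross-section we also prove Ivanov's conjecture that the spaces $X_w(b)$ of Coxeter type are schemes for all $b$. Conversely, if $w$ is elliptic and $b$ is basic, then $X_w(b)$ is a scheme only when $w$ is a twisted Coxeter element.
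\end{abstract}

\maketitle

\section{Introduction}

Our aim in this paper is to settle two representability questions for $p$-adic Deligne--Lusztig spaces, the analogues over a local field of the classical Deligne--Lusztig varieties. Let $G$ be an unramified reductive group over a non-archimedean local field $F$, with Borel subgroup $B=TU$ and Weyl group $W$. Let $\bF$ be the completed maximal unramified extension of $F$ and $\sigma$ its Frobenius automorphism. For $b\in G(\bF)$ and a representative $\dot w$ of an element $w\in W$ consider the sets
\begin{equation}\label{sets}
\begin{aligned}
X_w(b)&=\{gB\in (G/B)(\bF): g^{-1}b\sigma(g)\in BwB\},\\
\dot X_{\dot w}(b)&=\{gU\in (G/U)(\bF): g^{-1}b\sigma(g)\in U\dot wU\}.
\end{aligned}
\end{equation}
Sets of the second kind were introduced by Lusztig \cite{L} for elliptic $w$. He expected them to be infinite-dimensional varieties over the residue field of $\bF$ whose homology realizes supercuspidal representations. Boyarchenko \cite[Problem 1]{Bo} asked for this construction to be made rigorous, the first step being an ind-scheme structure. The difficulty is that $G/U$ and $G/B$ are not affine, and the loop space of a non-affine variety need not be an ind-scheme.

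After the work on $GL_n$ in \cite{Bo,CI}, Ivanov \cite{I1} defined both spaces (\ref{sets}) as sheaves on perfect algebras. He proved that they are ind-schemes under a divisibility condition in the braid monoid, which holds if $w$ has minimal length in its $\sigma$-conjugacy class, and he showed that some spaces attached to elements of non-minimal length are not schemes. He also conjectured that $X_w(b)$ is a scheme if $w$ is a twisted Coxeter element \cite[Conjecture 1.1]{I1}. For basic $b$ this follows from the decomposition theorems of Ivanov \cite{I2} and Nie \cite{N}. For recent work on the related finite-dimensional varieties see \cite{IN,LNY}.

Our first result is that $\dot X_{\dot w}(b)$ is an ind-scheme for all $\dot w$ and $b$. We prove this also for ramified groups and for parabolic subgroups (see Theorem \ref{indU}). The space $X_w(b)$ is an ind-scheme for every elliptic $w$, whatever its length (see Theorem \ref{indB}). Next we prove Ivanov's conjecture for all $b$ (see Theorem \ref{cox}). Finally we show that it is sharp (see Theorem \ref{conv}). Namely, $X_w(1)$ is a scheme only if $w$ is a twisted Coxeter element of a standard parabolic subgroup of $W$, and for elliptic $w$ and basic $b$ the space $X_w(b)$ is a scheme only if $w$ is a twisted Coxeter element. In particular, minimal length is not enough.

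The method in the Coxeter case comes from Sevostyanov's description of q-W algebras \cite{S2}, which rests on the cross-sections of \cite{St,S1}. There the positive roots are ordered by means of the spectral decomposition of a Weyl group element, in such a way that this element moves roots forward. The conjugation equation then becomes triangular. The projection onto the cross-section is a composition of elementary steps, and its coordinates are matrix elements of fundamental representations. For a suitable twisted Coxeter element $c$ we apply this construction to the map
\begin{equation}\label{iso}
U\times \Sigma\rightarrow U\dot cU,\quad (u,y)\mapsto uy\sigma(u)^{-1},\qquad \Sigma=(U\cap \dot cU^-\dot c^{-1})\dot c,
\end{equation}
where $U^-$ is opposite to $U$. This places $\dot X_{\dot c}(b)$ inside the loop group, and the matrix elements bound the poles of the points of $\Sigma$ which are $\sigma$-conjugate to $b$. Twisted cross-sections of this kind appear in \cite{SS,HL,I2,M,NTY}. For general $w$ we have no cross-section, and we work with the Frobenius map itself. The matrix elements which cut out the boundary of $G/U$ could have common zeros along a loop. These zeros form a $\sigma$-stable set, while $\sigma$ moves every zero in the same direction, and this forces the set to be empty (see Lemma \ref{unit}).

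We do not treat the homology of these spaces. If $w$ is not elliptic in any standard parabolic subgroup, we obtain an ind-scheme structure only on the coverings $\dot X_{\dot w}(b)$.

\section{The ind-scheme structure of $p$-adic Deligne--Lusztig spaces}\label{sind}

In this section we prove a general ind-representability criterion and apply it to the spaces (\ref{sets}). First we recall the definition of loop spaces following \cite{Z,I1}.

Let $\mathcal O$ be the ring of integers of $F$, $\varpi$ a uniformizer, $\mathbb F_q$ the residue field and $k$ its algebraic closure. For a perfect $k$-algebra $R$ let $\WW(R)$ be the ring of $\mathcal O$-Witt vectors of $R$ if $F$ has characteristic zero, and $R[[\varpi]]$ otherwise. Put $A_R=\WW(R)[\varpi^{-1}]$, so that $A_k=\bF$. Every $a\in A_R$ has a unique Teichm\"uller expansion, on which the automorphism $\sigma$ acts as follows:
\begin{equation}\label{exp}
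a=\sum_{j\gg-\infty}[r_j]\varpi^j,\qquad \sigma(a)=\sum_{j\gg-\infty}[r_j^q]\varpi^j .
\end{equation}
We call the elements $r_j\in R$ the coefficients of $a$, and write $\val(a)$ for the least $j$ with $r_j\neq0$.

All our functors are defined on perfect $k$-algebras, and all schemes over $k$ are perfect. An ind-scheme is the union of a sequence of schemes along closed immersions. Since perfect rings are reduced, containment in a closed subfunctor can be tested on geometric points. For an $\bF$-scheme $Z$ put $LZ(R)=Z(A_R)$. If $Z$ is affine of finite type, then $LZ$ is an ind-scheme: bounding the poles of the coordinates exhausts it by affine schemes. Denote by $Z^\sigma$ the base change of $Z$ along $\sigma$. Applying $\sigma$ to the coordinates gives a bijection $\sigma:Z(A_R)\rightarrow Z^\sigma(A_R)$.

\begin{lemma}\label{unit}
Let $I\subset A_R$ be the ideal generated by $a_1,\ldots,a_n$, and assume that $\sigma(a_i)\in\sqrt I$ for all $i$. Then $I=A_R$ if and only if the coefficients of $a_1,\ldots,a_n$ generate the unit ideal of $R$.
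\end{lemma}

\begin{proof}
If all the coefficients lie in a maximal ideal $\mathfrak m$, then $I$ maps to zero in $A_{R/\mathfrak m}$, so $I\neq A_R$.

Conversely, suppose that the coefficients generate $R$ and that $I$ lies in a prime ideal $\mathfrak q$ of $A_R$. We may assume that $a_i\in\WW(R)$. As $\varpi$ belongs to the Jacobson radical of $\WW(R)$, it is a non-zero non-unit in the image of $\WW(R)$ in $A_R/\mathfrak q$. This image is therefore contained in a valuation ring $\mathcal V$ in which $\varpi$ is a non-zero non-unit. Localizing $\mathcal V/\bigcap_j\varpi^j\mathcal V$ at the radical of $(\varpi)$ gives a valuation ring of rank one. Hence there is a valuation $v:A_R\rightarrow\mathbb R\cup\{\infty\}$ with
$$
v(\varpi)=1,\qquad v\geq0\ \text{on}\ \WW(R),\qquad v=\infty\ \text{on}\ \mathfrak q .
$$
The elements $r\in R$ with $v([r])>0$ form a proper ideal, namely the image of the proper ideal $\{v>0\}\subset\WW(R)$, which contains $\varpi$. So one of the $a_i$, say $a=\sum[r_j]\varpi^j$, has a coefficient with $v([r_j])=0$. Take the least such $j$. By (\ref{exp}),
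$$
\sigma^m(a)\in\sum_{l<j}[r_l]^{q^m}\varpi^l+[r_j]^{q^m}\varpi^j+\varpi^{j+1}\WW(R).
$$
The valuations of the terms with $l<j$ tend to infinity with $m$. Thus $v(\sigma^m(a))=j$ for large $m$. On the other hand $\sigma(\sqrt I)\subset\sqrt I$, so $\sigma^m(a)\in\mathfrak q$ for all $m\geq0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{crit}
Let $Y$ and $Z$ be $\bF$-schemes of finite type, and let $p_1:Y\rightarrow Z$, $p_2:Y\rightarrow Z^\sigma$ be morphisms. Assume that $Z$ is quasi-affine and that $p_2$ is an affine morphism. Then
$$
X(R)=\{y\in Y(A_R):p_2(y)=\sigma(p_1(y))\}
$$
is an open subfunctor of a union of affine schemes along closed immersions. In particular, $X$ is an ind-scheme.
\end{proposition}

\begin{proof}
Write $Z=\bigcup_{i=1}^nD(f_i)\subset\overline Z=\Spec C$, where $C$ is finitely generated. Put $h_i=p_2^*f_i^\sigma$. The open subschemes $Y_i=\{h_i\neq0\}$ cover $Y$, they are affine of finite type, and $\mathcal O(Y_i)=\mathcal O(Y)[h_i^{-1}]$. Hence there is a finitely generated subalgebra $C'\subset\mathcal O(Y)$ which contains $p_1^*C$ and $p_2^*C^\sigma$ and satisfies $C'[h_i^{-1}]=\mathcal O(Y_i)$ for all $i$. Then $Y$ is the open subscheme $\bigcup D(h_i)$ of $\overline Y=\Spec C'$, and $p_1,p_2$ extend to morphisms from $\overline Y$ to $\overline Z$ and $\overline Z^\sigma$. Since $p_1(Y)\subset Z$, we have
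\begin{equation}\label{rad}
h_i\in\sqrt{(p_1^*f_1,\ldots,p_1^*f_n)}\quad\text{in } C'.
\end{equation}

The equation $p_2(y)=\sigma(p_1(y))$ defines a closed subfunctor $\overline X\subset L\overline Y$. For $y\in\overline X(R)$ put $a_i=f_i(p_1(y))$, so that $h_i(y)=\sigma(a_i)$. The point $y$ belongs to $X(R)$ if and only if the $\sigma(a_i)$, or equivalently the $a_i$, generate the unit ideal of $A_R$. By (\ref{rad}) Lemma \ref{unit} applies, over $R$ and over every perfect $R$-algebra. Therefore the fibre product of $\Spec R$ and $X$ over $\overline X$ is the open subscheme of $\Spec R$ on which some coefficient of some $a_i$ does not vanish.
\end{proof}

\begin{theorem}\label{indU}
Let $G$ be any connected reductive group over $F$, $U$ the unipotent radical of a parabolic subgroup defined over $\bF$, $U'=\sigma(U)$, and $b,n\in G(\bF)$. Then the functor
$$
R\mapsto\{g\in G(A_R):g^{-1}b\sigma(g)\in(UnU')(A_R)\}/U(A_R)
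$$
is an ind-scheme.
\end{theorem}

\begin{proof}
The variety $Z=G/U$ is quasi-affine, and $Z^\sigma=G/U'$. Since $U$ is split, $Z(A_R)=G(A_R)/U(A_R)$. Orbits of unipotent groups in affine varieties are closed. Hence $UnU'$ is closed in $G$, and the $U'$-orbits in $Z$ are affine. Put
$$
Y=\{(gU,g'U'):g^{-1}g'\in UnU'\},\qquad p_1(x,x')=x,\qquad p_2(x,x')=b^{-1}x'.
$$
Then $p_2$ is a locally trivial fibration whose fibre is the $U'$-orbit of $n^{-1}U$, so it is an affine morphism. Our functor is the functor $X$ of Proposition \ref{crit}.
\end{proof}

From now on $G$ is unramified. We fix a reductive model of $G$ over $\mathcal O$ and a Borel subgroup $B=TU$ defined over $\mathcal O$. Let $\Phi$ be the root system, $S\subset W$ the set of simple reflections and $\alpha_s$ the simple root corresponding to $s\in S$. We choose root subgroups $x_\alpha$ over $\WW(k)$ coming from a pinning. Let $\dot s$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ under the homomorphism $SL_2\rightarrow G$ attached to $\alpha_s$. The elements $\dot s$ satisfy the braid relations. For a $\sigma$-stable $I\subset S$ denote by $M_I$ the standard Levi subgroup and by $W_I$ its Weyl group.

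An element $w\in W_I$ is \emph{elliptic} in $W_I$ if $w\sigma$ fixes no non-zero vector in the span of the roots of $M_I$. It is a \emph{twisted Coxeter element} of $W_I$ if it is a product of simple reflections, one from each $\sigma$-orbit in $I$. For $I=S$ we omit the reference to $W_I$. Twisted Coxeter elements are elliptic \cite[\S7]{Sp}. Every expression of an elliptic element involves every $\sigma$-orbit in $S$, because the sum of the fundamental weights in a missing orbit would be fixed.

Let $O(w)\subset(G/B)^2$ be the $G$-orbit of $(B,wB)$. As in \cite{I1}, we put
$$
X_w(b)(R)=\{x\in(G/B)(A_R):(x,b\sigma(x))\in O(w)(A_R)\},
$$
and we let $\dot X_{\dot w}(b)$ be the functor of Theorem \ref{indU} with $n=\dot w$. Note that $X_w(b)$ does not change if $G$ is replaced by its adjoint group. We shall need two results from \cite{I1}.

\begin{enumerate}
\item[(I)] The map $\dot X_{\dot w}(b)\rightarrow X_w(b)$ is a pro-\'etale torsor over an open and closed subfunctor of $X_w(b)$, under the locally profinite group $T_w(F)=\{t\in T(\bF):w\sigma(t)=t\}$. As $\dot w$ varies these subfunctors cover $X_w(b)$.
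\item[(II)] If $w\in W_I$, then $X_w(b)$ is a finite disjoint union of products $\underline{Q_i}\times X^{M_I}_w(b_i)$. Here the $Q_i$ are non-empty profinite sets, and the elements $b_i\in M_I(\bF)$ are $\sigma$-conjugate to $b$ in $G(\bF)$.
\end{enumerate}

\begin{theorem}\label{indB}
If $w$ is elliptic in $W_I$ for some $\sigma$-stable $I\subset S$, then $X_w(b)$ is an ind-scheme for every $b\in G(\bF)$.
\end{theorem}

\begin{proof}
By (II) we may assume that $I=S$ and that $G$ is adjoint. Let $d$ be the order of $w\sigma$. Let $Y$ be the variety of sequences $(x_0,\ldots,x_d)$ in $G/B$ with $(x_i,x_{i+1})\in O(\sigma^i(w))$, and $Z$ the similar variety of sequences $(x_0,\ldots,x_{d-1})$. Put
$$
p_1(x_0,\ldots,x_d)=(x_0,\ldots,x_{d-1}),\qquad p_2(x_0,\ldots,x_d)=(b^{-1}x_1,\ldots,b^{-1}x_d).
$$
Then $p_2:Y\rightarrow Z^\sigma$ is a locally trivial fibration in affine spaces. The equation $p_2=\sigma p_1$ says that $x_{i+1}=b\sigma(x_i)$ for all $i$, so it defines $X_w(b)$.

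It remains to show that $Z$ is quasi-affine. We use line bundles as Haastert did in the classical case \cite{Ha}. Let $\mathcal L(\lambda)$ be the line bundle on $G/B$ attached to a weight $\lambda$, ample for regular dominant $\lambda$. On the homogeneous space $O(w)$ we have $\mathrm{pr}_2^*\mathcal L(\lambda)\simeq\mathrm{pr}_1^*\mathcal L(w\lambda)$. Take $\lambda$ regular dominant. The restriction of the ample bundle $\mathcal L(\lambda)^{\boxtimes d}$ to the locally closed subvariety $Z\subset(G/B)^d$ is then the pullback under $x_0$ of $\mathcal L\big(\sum_{i=0}^{d-1}(w\sigma)^i\lambda\big)$. The last weight is fixed by $w\sigma$, hence is zero. Thus $\mathcal O_Z$ is ample, and Proposition \ref{crit} applies.
\end{proof}

\begin{remark}
For elliptic $w$ the condition of \cite{I1} requires some product $w\sigma(w)\cdots\sigma^{d-1}(w)$ to be divisible by the longest element in the braid monoid. It fails, for instance, for $GL_6$ and the $6$-cycle $w=354612$ in one-line notation. Indeed, $w$ and $w^{-1}$ both have descent set $\{2,4\}$, so $(w,\ldots,w)$ is the Garside normal form of any power of $w$.
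\end{remark}

\section{Twisted cross-sections and the spaces of Coxeter type}\label{scox}

In this section we show that the spaces of Coxeter type are schemes. First we construct an ordering of the positive roots from an eigenvector of a twisted Coxeter element, following \cite{S1,S2}. Let $r$ be the number of $\sigma$-orbits in $S$.

\begin{lemma}\label{spec}
Assume that $\sigma$ permutes the irreducible components of $\Phi$ transitively, and put $\theta=2\pi r/|\Phi|$. Every twisted Coxeter element is $\sigma$-conjugate to a twisted Coxeter element $c$ for which there is $z\in X_*(T)\otimes\mathbb C$ with
\begin{equation}\label{phase}
\operatorname{Im}\alpha(z)>0\ \text{ for }\alpha>0,\qquad (c\sigma\alpha)(z)=e^{i\theta}\alpha(z)\ \text{ for }\alpha\in\Phi .
\end{equation}
\end{lemma}

\begin{proof}
Let $c'$ be a twisted Coxeter element and $\tau=c'\sigma$. If $\Phi$ is irreducible, then by \cite[\S7]{Sp} $\tau$ has an eigenvector $z$ with eigenvalue $e^{-i\theta}$ on which no root vanishes. If $\Phi$ has $m$ components, then $\tau^m$ acts on one of them as $c''\sigma^m$, where $c''$ is a twisted Coxeter element for $\sigma^m$. Let $z_0$ be the corresponding eigenvector, with eigenvalue $e^{-im\theta}$. Then $z=\sum_{j=0}^{m-1}e^{ij\theta}\tau^jz_0$ has the same properties as in the irreducible case.

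Multiply $z$ by a scalar so that no $\alpha(z)$ is real, and apply the element of $W$ which makes $\operatorname{Im}z$ dominant. This replaces $\tau$ by a conjugate $c\sigma$ satisfying (\ref{phase}). The length of $c$ is the number of roots with $0<\arg\alpha(z)<\theta$. By rotational symmetry this number is $|\Phi|\theta/2\pi=r$. Being elliptic of length $r$, the element $c$ is a twisted Coxeter element.
\end{proof}

For arbitrary $\Phi$ we call a twisted Coxeter element \emph{spectral} if it satisfies (\ref{phase}) on each $\sigma$-orbit of irreducible components.

\begin{proposition}\label{cross}
Let $c$ be spectral and $\dot c\in G(\bF)$ any representative. Then the map (\ref{iso}) is bijective on $A_R$-points for every $R$. Consequently
\begin{equation}\label{emb}
\dot X_{\dot c}(b)\simeq\{g\in LG:g^{-1}b\sigma(g)\in L\Sigma\}.
\end{equation}
\end{proposition}

\begin{proof}
The group $U$ is a direct product over the $\sigma$-orbits of components of $\Phi$, so we may assume that there is only one orbit. We omit $A_R$ from the notation. Call $\arg\alpha(z)\in(0,2\pi)$ the phase of $\alpha$. For an interval $E$ contained in an open interval of length $\pi$, the roots with phase in $E$ form a closed subset of a positive system. Let $U_E$ be the corresponding unipotent group. Its elements factor uniquely as products of elements of the groups $U_{\{t\}}$, $t\in E$, in increasing order of $t$.

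Put $\psi(g)=\dot c\sigma(g)\dot c^{-1}$. By (\ref{phase}) $\psi$ maps $U_{\{t\}}$ bijectively onto $U_{\{t+\theta\}}$. We have
$$
U=U_{(0,\pi)},\qquad\Sigma=U_{(0,\theta)}\dot c,\qquad U\dot cU=U_{(0,\theta)}U_{(\theta,\pi+\theta)}\dot c,
$$
and the last factorization is unique. So every element of $U\dot cU$ has the form $y\dot c$, where $y$ is a unique product of factors with phases increasing in $(0,\pi+\theta)$. The action of $u\in U$ is $y\mapsto uy\psi(u)^{-1}$.

Suppose that the largest phase $t$ occurring in $y$ exceeds $\theta$. Write $y=y'y''$, where $y''\in U_{\{t\}}$ and $y'$ has phases less than $t$. Put $u=\psi^{-1}(y'')\in U_{\{t-\theta\}}$. Then $uy\psi(u)^{-1}=uy'$. The set of products with phases less than $t$ is $U_{(0,t)}$ if $t<\pi$, and $UU_{(\pi,t)}$ if $t>\pi$. In both cases it is stable under left multiplication by $u$. Thus the largest phase has decreased, and a finite composition of such steps moves $y\dot c$ into $\Sigma$.

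Now let $uy_1=y_2\psi(u)$ with $y_1,y_2\in U_{(0,\theta)}$ and $u\in U$. If $u\neq1$, let $t$ be the largest phase occurring in $u$. The right hand side has a non-trivial factor of phase $t+\theta$, whereas all phases on the left are at most $\max(t,\theta)$. Hence $u=1$, and (\ref{iso}) is bijective. It follows that each coset $gU$ in $\dot X_{\dot c}(b)$ contains exactly one $g$ with $g^{-1}b\sigma(g)\in\Sigma$.
\end{proof}

Write $c=s_1\cdots s_r$ and $\dot c=t\dot s_1\cdots\dot s_r$ with $t\in T(\bF)$, and put $\alpha_i=\alpha_{s_i}$. The points of $\Sigma$ are
\begin{equation}\label{coord}
y=t\,x_{\alpha_1}(a_1)\dot s_1\cdots x_{\alpha_r}(a_r)\dot s_r .
\end{equation}
The next estimate is a weak form of Nie's description of the Newton strata in $\Sigma(\bF)$ \cite{N}. We need it uniformly in the residue field, so we include a proof.

\begin{lemma}\label{bound}
There is a constant $C$, depending only on $b$ and $\dot c$, with the following property. If $K\supset k$ is an algebraically closed field and a point (\ref{coord}) of $\Sigma(A_K)$ is $\sigma$-conjugate to $b$ in $G(A_K)$, then $\val(a_i)\geq-C$ for all $i$.
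\end{lemma}

\begin{proof}
We may assume that $G$ is adjoint. Let $\chi_i\in X^*(T)$ be $n$ times the sum of the fundamental weights in the $\sigma$-orbit of $s_i$, for a suitable integer $n>0$. The Weyl module $E_i$ of highest weight $\chi_i$ is defined over $\mathcal O$. Let $v_i$ generate its highest weight space, and let $\Delta_i(g)$ be the coefficient of $v_i$ in $gv_i$. For $j\neq i$ the image of $SL_2$ attached to $\alpha_j$ fixes $v_i$ and the dual covector. A computation in $SL_2$ therefore gives
\begin{equation}\label{minor}
\Delta_i(y)=\chi_i(t)\,a_i^n .
\end{equation}
Let $\rho^\vee$ be the half-sum of the positive coroots. It suffices to bound from above the number
$$
m=\max_i\frac{-\val\Delta_i(y)}{\langle\chi_i,\rho^\vee\rangle}.
$$
Suppose that $m>0$.

Write $t=\varpi^\lambda t_0$ with $t_0\in T(\WW(k))$. As $c$ is elliptic, there is $\eta\in X_*(T)\otimes\mathbb Q$ with $\lambda-(1-c\sigma)\eta=-m\rho^\vee$. Adjoin to $A_K$ a suitable root of $\varpi$, fixed by $\sigma$. Then
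$$
y'=\varpi^{-\eta}y\,\sigma(\varpi^{\eta})=\varpi^{-m\rho^\vee}t_0\,x_{\alpha_1}(a_1')\dot s_1\cdots x_{\alpha_r}(a_r')\dot s_r .
$$
Since $\chi_i$ is $\sigma$-invariant, $\Delta_i(y')=\Delta_i(y)$. By (\ref{minor}) all the $a_i'$ are integral and one of them is a unit. For such an $i$ the semilinear operator $\varpi^{m\langle\chi_i,\rho^\vee\rangle}y'\sigma$ preserves the lattice spanned by $E_i$. Modulo the maximal ideal it sends $v_i$ to a non-zero multiple of $v_i$. Hence the smallest slope of $y'\sigma$ on this representation is $-m\langle\chi_i,\rho^\vee\rangle$. The slopes of $y'\sigma$ are those of $b\sigma$, so $m$ is bounded in terms of $b$.
\end{proof}

For a dominant coweight $\mu$ let $LG_{\leq\mu}\subset LG$ be the closure of $L^+G\varpi^\mu L^+G$, where $L^+G(R)=G(\WW(R))$. Recall that the affine Deligne--Lusztig variety
$$
\{g\in LG:g^{-1}b\sigma(g)\in LG_{\leq\mu}\}/L^+G
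$$
is a scheme, locally perfectly of finite type \cite{HV}.

\begin{theorem}\label{cox}
If $w$ is a twisted Coxeter element of $W_I$ for some $\sigma$-stable $I\subset S$, then $X_w(b)$ is a scheme for every $b\in G(\bF)$. If $I=S$, all the coverings $\dot X_{\dot w}(b)$ are schemes as well.
\end{theorem}

\begin{proof}
By (II) we may assume that $I=S$. Any two elements of minimal length in an elliptic $\sigma$-conjugacy class are connected by cyclic shifts $w_1w_2\leftrightarrow w_2\sigma(w_1)$, where the lengths add in both products \cite{HN}. In this situation $U\dot w_1U\times^UU\dot w_2U\simeq U\dot w_1\dot w_2U$, and passing to the intermediate coset gives an isomorphism $\dot X_{\dot w_1\dot w_2}(b)\simeq\dot X_{\dot w_2\sigma(\dot w_1)}(b)$. By Lemma \ref{spec} we may therefore assume, in proving the second statement, that $w=c$ is spectral.

By (\ref{emb}) $\dot X_{\dot c}(b)$ is a closed subfunctor of $LG$. For its geometric points $g$ the elements $g^{-1}b\sigma(g)$ have the same image in $\pi_1(G)$ as $\dot c$, and by Lemma \ref{bound} they are uniformly bounded. So they all lie in one $LG_{\leq\mu}$. Thus $\dot X_{\dot c}(b)$ is closed in an $L^+G$-torsor over an affine Deligne--Lusztig variety. Since $L^+G$ is affine, this torsor is a scheme, and so is $\dot X_{\dot c}(b)$.

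For $X_w(b)$ we may assume that $G$ is adjoint, so that $T_w(F)$ is profinite. By Theorem \ref{indB} $X_w(b)$ is an increasing union of closed subschemes $X_N$. Let $\Omega$ be an affine open subscheme of some $\dot X_{\dot w}(b)$. The union of the $T_w(F)$-translates of $\Omega$ is open, and a torsor under a profinite group is surjective and universally closed. Hence by (I) the geometric points in the image of $\Omega$ define an open subfunctor $\Omega'\subset X_w(b)$. The map $\Omega\rightarrow X_w(b)$ factors through some $X_N$, so $\Omega'$ is an open subscheme of $X_N$. By (I) these open subschemes cover $X_w(b)$.
\end{proof}

\section{Affine lines in Bruhat cells and the converse theorem}\label{sconv}

In this section we prove the converse of Theorem \ref{cox} stated in the Introduction. We shall find a single point which is a specialization of points with poles of arbitrarily high order. These points come from affine lines in Bruhat cells of the kind that occur in Deodhar's decomposition \cite{D}.

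For a word $\bw=s_1\ldots s_\ell$ in the alphabet $S$, not necessarily reduced, let $X_\bw(b)(R)$ be the set of sequences $(x_0,\ldots,x_\ell)$ in $(G/B)(A_R)$ such that
$$
(x_{j-1},x_j)\in O(s_j)(A_R),\qquad x_\ell=b\sigma(x_0).
$$
If $\bw$ is a reduced word for $w$, then $X_\bw(b)\simeq X_w(b)$. We call two words \emph{equivalent} if they are connected by braid moves, including commutations, and by shifts $s_1s_2\ldots s_\ell\leftrightarrow s_2\ldots s_\ell\sigma(s_1)$. Equivalent words have $\sigma$-conjugate products and define isomorphic functors. For a shift the isomorphism is $(x_0,\ldots,x_\ell)\mapsto(x_1,\ldots,x_\ell,b\sigma(x_1))$.

Let $V$ be the perfection of $k[[\xi]]$ and $\mathfrak m$ its maximal ideal. We refer to the map $V\rightarrow k$, and to the maps induced by it, as reduction. Since $V$ is a domain, $\val$ is a valuation on $A_V$. A set of $A_V$-points of an affine variety is \emph{bounded} if the valuations of their coordinates are bounded below. The elements
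$$
a_m=[\xi]\varpi^{-m},\qquad m=1,2,\ldots,
$$
reduce to zero and form an unbounded set.

\begin{lemma}\label{jump}
Let $X$ be a scheme and $f:X\rightarrow L(G/B)$ a morphism. Let $P_m\in X(V)$ be points with the same reduction, such that $f(P_m)=hg_mB$ with $h\in G(\bF)$ and $g_m\in U^-(A_V)$. Then the $g_m$ form a bounded set.
\end{lemma}

\begin{proof}
We may assume that $h=1$. Embed $G/B$ into $\mathbb P^n$ so that $U^-B/B$ is the locus $z_0\neq0$. Then $g_mB$ is spanned by a column $v_m\in A_V^{n+1}$ with zeroth entry $1$, and we have to bound $v_m$.

All the $P_m$ factor through an affine neighbourhood $\Spec R$ of their common reduction $P$. The restriction of $f$ to $\Spec R$ is a rank one direct summand of $A_R^{n+1}$, the image of an idempotent matrix $e$. Its value at $P_m$ is $e_m=v_m\eta_m$, where $\eta_m$ is the zeroth row of $e_m$. The reduction of $\eta_m$ is the zeroth row $\eta$ of $e(P)$, which is non-zero and independent of $m$. Writing $\val$ for the least valuation of an entry, we obtain
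$$
\val(v_m)=\val(e_m)-\val(\eta_m)\geq\val(e)-\val(\eta).\qedhere
$$
\end{proof}

For a $\sigma$-stable $J\subset S$ let $P_J^-\supset U^-$ be the parabolic subgroup with Levi factor $M_J$, and $N$ its unipotent radical. Let $N^0\subset N(A_V)$ be the kernel of reduction.

\begin{lemma}\label{lang}
Let $b\in P_J^-(\bF)$ and $\phi(g)=b\sigma(g)b^{-1}$. Then the map $g\mapsto g^{-1}\phi(g)$ from $N^0$ to $N^0$ is surjective.
\end{lemma}

\begin{proof}
Filter $N$ according to the sum of the coefficients of a root at the simple roots outside $J$. This is a $\phi$-stable central series. Its quotients are vector groups $E$ on which $\phi$ is $\sigma$-linear and bijective. By induction along the series it suffices to show that $1-\phi$ is surjective on $E\otimes_{\bF}A^0$, where $A^0=\ker(A_V\rightarrow\bF)$.

By the Dieudonn\'e--Manin theorem there is $d>0$ such that $\phi^d$ is a direct sum of operators $\varpi^j\sigma^d$, $j\in\mathbb Z$. As $1-\phi$ divides $1-\phi^d$, it suffices to treat $1-\varpi^j\sigma^d$ on $A^0$. For $j\neq0$ this operator is inverted by a geometric series in $\varpi^j\sigma^d$ or in its inverse. For $j=0$ we use successive approximation modulo powers of $\varpi$. This is possible because for $y\in\mathfrak m$ the equation $x-x^{q^d}=y$ has the solution $\sum_{n\geq0}y^{q^{dn}}\in\mathfrak m$.
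\end{proof}

Call $J$ \emph{adapted} to $b$ if for every twisted Coxeter element $s_1\cdots s_n$ of $W_J$ there is $t\in T(\bF)$ such that $t\dot s_1\cdots\dot s_n$ is $\sigma$-conjugate to $b$. For example, the empty set is adapted to every $b\in T(\bF)$. Call a word \emph{$J$-special} if it has the form $s\bu s\bu'$, where $s\notin J$, the letter $s$ does not occur in $\bu$, and every $\sigma$-orbit in $J$ contains a letter of $\bu'$ or a letter of $\bu$ which commutes with $s$. We shall use the fact that $\sigma$-conjugacy classes are open in $G(\bF)$ for the $\varpi$-adic topology \cite[Appendix]{He}.

\begin{proposition}\label{line}
Let $J$ be adapted to $b$.
\begin{enumerate}
\item[(i)] If $\bw$ involves every $\sigma$-orbit in $J$, then $X_\bw(b)(k)\neq\emptyset$, and $X_{ss\bw}(b)$ is not a scheme for any $s\in S$.
\item[(ii)] If $\bw$ is $J$-special, then $X_\bw(b)$ is not a scheme.
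\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bw=s_1\ldots s_\ell$. Suppose that $t\in T$, $y_j\in Bs_jB$ and $g\in G$ are $A_R$-points with $g^{-1}b\sigma(g)=ty_1\cdots y_\ell$. Then
\begin{equation}\label{gal}
x_j=gty_1\cdots y_jB,\qquad 0\leq j\leq\ell,
\end{equation}
is an $R$-point of $X_\bw(b)$.

(i) Mark one occurrence in $\bw$ of each orbit in $J$. Put $y_j=\dot s_j$ at the marked positions and $y_j=x_{-\alpha_{s_j}}(\varepsilon)$ at the others, where $0\neq\varepsilon\in\bF$. As $J$ is adapted to $b$, we can choose $t$ so that the limit of $ty_1\cdots y_\ell$ for $\varepsilon\rightarrow0$ is $\sigma$-conjugate to $b$. By openness the same holds for the product itself if $\varepsilon$ is small. Thus (\ref{gal}) gives a $k$-point with $x_0=gB$. The sequences
$$
(gB,\ g\dot s\,x_{-\alpha_s}(a_m)B,\ x_0,\ldots,x_\ell)
$$
are $V$-points of $X_{ss\bw}(b)$ with the same reduction. Lemma \ref{jump}, applied to the second term, shows that $X_{ss\bw}(b)$ is not a scheme.

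(ii) Let $\bw=s\bu s\bu'$, the second displayed $s$ being in position $n$. For each orbit in $J$ mark one letter as in the definition of a special word. Define $t$ and the $y_j$, $j\neq1,n$, as in (i), and put
$$
y_1=\dot s^{-1},\qquad y_n=\dot s\,x_{-\alpha_s}(a).
$$
Note that $y_n\in BsB$ for every $a$. We have $ty_1\cdots y_\ell=h\,x_{-\alpha_s}(a)\,h'$, where
$$
h=t\prod_{1<j<n}\dot s^{-1}y_j\dot s,\qquad h'=\prod_{j>n}y_j .
$$
Let $1<j<n$. If $j$ is marked, then $\dot s^{-1}y_j\dot s=\dot s_j\in M_J$. Otherwise $\dot s^{-1}y_j\dot s\in U^-$, because $s_j\neq s$. Hence $h,h'\in P_J^-(\bF)$. As in (i), $hh'$ is $\sigma$-conjugate to $b$ for small $\varepsilon$. The functor $X_\bw(b)$ only depends on the $\sigma$-conjugacy class of $b$, so we may assume that $b=hh'$.

Since $s\notin J$, the elements $n_m=hx_{-\alpha_s}(a_m)h^{-1}$ belong to $N^0$. By Lemma \ref{lang} there are $g_m\in N^0$ with
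$$
g_m^{-1}b\sigma(g_m)=n_mb=h\,x_{-\alpha_s}(a_m)\,h' .
$$
Now (\ref{gal}) gives $V$-points of $X_\bw(b)$ with the same reduction and with $x_0=g_mB$. If $X_\bw(b)$ were a scheme, the $g_m$ would be bounded by Lemma \ref{jump}. Then the $n_m$, and hence the $a_m$, would be bounded too, which is false.
\end{proof}

Recall that $b$ is basic if its Newton point is central, and that the Kottwitz map identifies the set of basic $\sigma$-conjugacy classes with $\pi_1(G)_\sigma$ \cite{K}. We number the simple reflections as in Bourbaki.

\begin{lemma}\label{table}
Let $G$ be adjoint and absolutely simple, and let $b$ be basic. Then there is a set $J$ adapted to $b$. Unless $G$ is split of type $A$, it can be chosen to be empty or, up to a diagram automorphism, one of the following:
$$
\begin{array}{ll}
B_n:&\{n\};\\
C_n:&\{i:\ i\text{ odd}\};\\
D_n:&\{n-1,n\};\qquad\{1,3,\ldots,n-1\},\ n\text{ even};\\
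&\{1,3,\ldots,n-2\}\cup\{n-1,n\},\ n\text{ odd};\\
E_6:&\{1,3,5,6\};\\
E_7:&\{2,5,7\};\\
{}^2A_{2m-1}:&\{m\};\\
{}^2D_n:&\{1,3,\ldots,n-2\},\ n\text{ odd};\qquad\{1,3,\ldots,n-3\}\cup\{n-1,n\},\ n\text{ even}.
\end{array}
$$
Here $n\geq4$ in types $D_n$ and ${}^2D_n$, and $m\geq2$.
\end{lemma}

\begin{proof}
Represent the Kottwitz invariant of $b$ by a coweight $\lambda$ which is zero or minuscule. For a $\sigma$-orbit $\oo\subset S$ let $\omega_\oo$ be the sum of the corresponding fundamental weights. Let $J$ be the union of the orbits with $\langle\omega_\oo,\lambda\rangle\notin\mathbb Z$. The list is read off from the expansions of the minuscule coweights in simple coroots.

Adding coroots to $\lambda$ we can arrange that $\langle\omega_\oo,\lambda\rangle=0$ for all $\oo\not\subset J$. If $c=s_1\cdots s_n$ is a twisted Coxeter element of $W_J$, these $\omega_\oo$ span the space of weights fixed by $c\sigma$. The Newton point of $\varpi^\lambda\dot s_1\cdots\dot s_n$ is the average of $\lambda$ under $c\sigma$, and is therefore zero. So this element is basic with the same Kottwitz invariant as $b$.
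\end{proof}

\begin{lemma}\label{words}
Let $\Phi$ be irreducible, and let $\bw$ be a word in which some $\sigma$-orbit occurs more than once.
\begin{enumerate}
\item[(i)] The word $\bw$ is equivalent to an $\emptyset$-special word.
\item[(ii)] If the product of $\bw$ is elliptic and $J$ is as in Lemma \ref{table}, then $\bw$ is equivalent to a word which is $J$-special or begins with $ss$ for some $s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to reach a word with a repeated letter. If $s$ occurs somewhere before $\sigma(s)$, shifting past $s$ achieves this. Only the orbit of size three in type ${}^3D_4$ needs more. If $s_2$ is repeated we are done. Otherwise we may assume that $s_2$ is last or absent. The remaining letters commute, so two distinct ones can be put in the order $s,\sigma(s)$.

(ii) Suppose that no word equivalent to $\bw$ is $J$-special or has two equal adjacent letters. We shall show that the length $\ell$ of $\bw$ equals $r$. As every orbit occurs in $\bw$, this will be a contradiction. By (i) we may assume that $J\neq\emptyset$. By Tits' solution of the word problem, all words equivalent to $\bw$ are reduced. Moreover, $\det(w\sigma)=(-1)^{|S|}$ for every elliptic $w$, and comparison with a twisted Coxeter element gives
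\begin{equation}\label{par}
\ell\equiv r\pmod 2 .
\end{equation}

\emph{Split type $A_n$.} Suppose that $\bw$ is equivalent to $\bz s_{j+1}\ldots s_n$ with $\bz$ a word in $s_1,\ldots,s_j$. This holds for $j=n$. By braid moves we can write $\bz=\bz_1s_j\bz_2$, where $\bz_1,\bz_2$ do not contain $s_j$. Then $\bw$ is equivalent to $\bz_2\bz_1s_j\ldots s_n$. By descending induction $\ell=n$.

\emph{Type ${}^2A_{2m-1}$.} If an orbit $\{s_i,s_{2m-i}\}$ with $i\leq m-2$ were repeated, the argument of (i) would give a $J$-special word, since $s_m$ commutes with both letters. Let $e$ and $f$ be the numbers of occurrences of the orbit $\{s_{m-1},s_{m+1}\}$ and of $s_m$. Shift so that $s_m$ is last. If $e\geq3$, some letter of this orbit occurs twice before the last $s_m$, and we get a $J$-special word. So $e\leq2$. Also $f\leq e$, since otherwise two letters $s_m$ can be made adjacent. By (\ref{par}) either $\ell=r$, or $e=f=2$ and these four letters come in the order $s,s_m,s',s_m$. After shifting past $s$ if necessary, we may assume that $s=s'$. This again gives a $J$-special word.

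\emph{The remaining types.} All letters are now fixed by $\sigma$, except for the orbit $\mathfrak f=\{s_{n-1},s_n\}$ in type ${}^2D_n$. We regard the orbits as the vertices of the folded Dynkin diagram. This is a tree with at most one trivalent vertex. From the list we see that a vertex outside $J$ has at most two neighbours in $J$. Let $J'$ be the set of vertices of $J$ which have a neighbour in $J$. It equals $J$ in type $E_6$, it equals $\{n-2,n-1,n\}$ for the third set of type $D_n$, and it is empty otherwise.

Write the word on a circle. The occurrences of a $\sigma$-fixed letter $s$ cut the circle into arcs. If $s\notin J$ is repeated, then
\begin{equation}\label{arc}
\text{each arc of $s$ contains all occurrences of some neighbour of $s$ in $J$,}
\end{equation}
for otherwise that arc could serve as $\bu$ in a $J$-special word. Hence such a letter occurs at most twice.

Call neighbours $\oo,\oo'$ \emph{linked} if the pattern $\oo,\oo',\oo,\oo'$ occurs on the circle, not necessarily consecutively. We claim that linked vertices both lie in $J$. Suppose that $\oo\not\subset J$. If $\oo=\mathfrak f$, the pattern gives a $J$-special word exactly as in type ${}^2A_{2m-1}$. If $\oo=\{s\}$, both arcs of $s$ meet $\oo'$. By (\ref{arc}) $s$ then has two neighbours in $J$ different from $\oo'$. So $s$ is trivalent and $\oo'\not\subset J$. The same argument now shows that $\oo'$ is trivalent, which is impossible.

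Next we claim that, in every word equivalent to $\bw$,
\begin{equation}\label{once}
\text{each $\sigma$-fixed letter $s\notin J'$ occurs exactly once.}
\end{equation}
By the previous claim each neighbour of $s$ is confined to one arc of $s$. If $s\in J\setminus J'$, then $s$ has at most two neighbours by the list. If it is repeated, every arc contains a neighbour, since two letters $s$ cannot be made adjacent. So in all cases $s$ occurs at most twice. Suppose that it occurs twice, and write the product of a shifted word as $w=susu'$. The components of the folded diagram with $s$ removed generate mutually commuting subgroups of $W$. For each component, the corresponding factor of $u$ or that of $u'$ does not involve the neighbour of $s$, and hence commutes with $s$. Therefore
$$
w\in sW_{I_1}s\cdot W_{I_2}
$$
for a partition $S\setminus\{s\}=I_1\sqcup I_2$ into $\sigma$-stable sets. On the $r$-dimensional space of $\sigma$-fixed vectors, orthogonality to the roots $s\alpha_{s'}$, $s'\in I_1$, and $\alpha_{s'}$, $s'\in I_2$, imposes $r-1$ conditions. A non-zero solution is fixed by $w\sigma$. This contradicts ellipticity and proves (\ref{once}).

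Three cases are left. In type ${}^2D_n$, shift so that the only $s_{n-2}$ is last. The letters from $\mathfrak f$ commute with all other letters, so there are at most two of them. By (\ref{par}) there is only one.

In type $E_6$, shift so that the only $s_4$ is last. By commutations the letters $s_1,s_3$ can be collected into a reduced initial segment. If this segment has length three, write it as $s_1s_3s_1$. Shifting its first letter and commuting then produces $s_1s_1$. So it has length two, and the same holds for $s_5,s_6$.

For the third set of type $D_n$ put $v=s_{n-3}$, $u=s_{n-2}$, $x=s_{n-1}$, $y=s_n$. Shift so that the only $v$ is first. By commutations the word becomes $\bz\bz'$, where $\bz$ contains each of $s_1,\ldots,s_{n-3}$ once and $\bz'$ is a reduced word in $u,x,y$. The minimal representatives of the non-trivial double cosets of $\langle x,y\rangle$ in $\langle u,x,y\rangle$ are $u$ and $uxyu$. Since $x$ and $y$ commute with $\bz$, we may assume that $\bz'$ is $\mathbf e\,u$ or $\mathbf e\,uxyu$, with $\mathbf e$ a reduced word in $x,y$. In the first case $\ell=r$. In the second case (\ref{par}) shows that $\mathbf e$ is a single letter, say $x$. Replace $xuxyu$ by $uxuyu$ and shift the last letter to the front. We obtain $u\bz uxuy$. As $u$ commutes with all letters of $\bz$ except $v$, we can apply the move $uvu\rightarrow vuv$. This contradicts (\ref{once}).
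\end{proof}

\begin{theorem}\label{conv}
Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $b\in T(\bF)$, for instance $b=1$, and $w\in W$ is arbitrary;
\item[(b)] $b$ is basic, $w$ is elliptic in $W_I$ for some $\sigma$-stable $I\subset S$, and $X_w(b)$ is not empty.
\end{enumerate}
Then $X_w(b)$ is a scheme if and only if $w$ is a twisted Coxeter element of a $\sigma$-stable standard parabolic subgroup of $W$. In (b) non-emptiness is automatic if $I=S$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{cox}. For necessity we use twice that a retract of a scheme is a scheme, being the equalizer of two endomorphisms. In case (b) the elements $b_i$ in (II) are basic in $M_I$, so we may assume that $I=S$. We may also assume that $G$ is adjoint. Let $\bw$ be a reduced word for $w$.

The functor $X_\bw(b)$ is a product over the $F$-simple factors of $G$. Such a factor is the Weil restriction of an absolutely simple group $G'$ from the unramified extension of some degree $m$. Over $\bF$ it is a product of $m$ simple groups permuted cyclically by $\sigma$, and we identify the first of them with $G'$. Extend a point $(x_j)$ to all $j\in\mathbb Z$ by $x_{j+\ell}=b\sigma(x_j)$. The components of this sequence in the flag variety of $G'$ determine its components in the other $m-1$ flag varieties. It follows that the corresponding factor of $X_\bw(b)$ is the functor $X_{\bw'}(b')$ for the group $G'$ and the Frobenius map $\sigma^m$. Here $\bw'$ consists of the letters of $\bw\sigma(\bw)\ldots\sigma^{m-1}(\bw)$ which belong to $G'$, and $b'$ is the component of $b\sigma(b)\cdots\sigma^{m-1}(b)$ in $G'$.

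In case (a) each $b'$ lies in the torus. In case (b) each $b'$ is basic and each $\bw'$ has elliptic product. By Proposition \ref{line}(i) and Lemma \ref{table} all the factors have $k$-points. This proves the last assertion, and shows that each factor is a retract of $X_\bw(b)$.

Suppose that $w$ is not a twisted Coxeter element of any $W_I$. Then some $\sigma$-orbit is repeated in $\bw$, so some $\sigma^m$-orbit is repeated in one of the words $\bw'$. In case (a) Lemma \ref{words}(i) and Proposition \ref{line}(ii), with $J=\emptyset$, show that $X_{\bw'}(b')$ is not a scheme. In case (b) take $J$ from Lemma \ref{table}. By Lemma \ref{words}(ii) the word $\bw'$ is equivalent to a $J$-special word or to a word $ss\bu$. In the latter case $\bu$ has elliptic product, hence involves every orbit. In both cases $X_{\bw'}(b')$ is not a scheme by Proposition \ref{line}. Therefore $X_w(b)$ is not a scheme.
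\end{proof}

\begin{remark}
For $Sp_4$, and for the unramified unitary group in three variables, the longest element $w_0$ is elliptic and is the only element of its $\sigma$-conjugacy class. Thus it has minimal length, and $X_{w_0}(1)$ is an ind-scheme which is not a scheme.
\end{remark}

\end{document}
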